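\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Cut}{\operatorname{Cut}}

\begin{document}
\title[Hardy identities along geodesics]{Hardy's identities on Riemannian manifolds by one differentiation along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hardy identities of Flynn, Lam, Lu and Mazumdar for Bessel pairs on complete Riemannian manifolds. A product of three factors is differentiated along a geodesic, and the result is integrated in polar coordinates. This one computation gives the gradient and the radial identities, both on balls and on the whole manifold. It uses neither the divergence theorem nor the Laplacian of the distance. It also gives the exact boundary terms, which are needed for some of the test functions allowed in the original statements.
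\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to prove the $L^2$-Hardy identities of Flynn, Lam, Lu and Mazumdar \cite{FLLM} using only polar coordinates and the calculus of one variable.

The model for these identities is Hardy's inequality on $\mathbb{R}^N$, $N\ge3$:
\begin{equation}\label{hardy}
\int_{\mathbb{R}^N}|\nabla f|^2\,dx\ge\Big(\frac{N-2}{2}\Big)^2\int_{\mathbb{R}^N}\frac{f^2}{|x|^2}\,dx,\qquad f\in C_0^\infty(\mathbb{R}^N).
\end{equation}
Brezis and V\'azquez \cite{BV} improved it on bounded domains, and Carron \cite{Car} extended it to a class of manifolds that includes the Cartan--Hadamard manifolds. Ghoussoub and Moradifam \cite{GM} related weighted forms of \eqref{hardy} to the equation
\begin{equation}\label{ode}
\big(r^{N-1}V\varphi'\big)'+r^{N-1}W\varphi=0.
\end{equation}
When \eqref{ode} has a positive solution on $(0,R)$, one calls $(r^{N-1}V,r^{N-1}W)$ a Bessel pair on that interval. The main result of \cite{FLLM} attaches two identities on a complete manifold to each Bessel pair, one for the gradient and one for the radial derivative.

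In \cite{FLLM} the two identities are proved by separate computations, the first by the divergence theorem and the second in polar coordinates. The shortest earlier route that we know starts from the ground state representation, which Huang and Ye \cite{HY} state on manifolds as follows.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $U$ be an open subset of a Riemannian manifold, $A\in C^1(U)$, and $0<\psi\in C^2(U)$. Then for $f\in C_0^1(U)$,}
\[
\int_U A|\nabla_g f|^2\,dV_g+\int_U\frac{\operatorname{div}_g(A\nabla_g\psi)}{\psi}f^2\,dV_g=\int_U A\psi^2\Big|\nabla_g\frac f\psi\Big|^2dV_g .
\]
\medskip

Theorem A is proved by expanding a square and applying the divergence theorem. To reach the gradient identity of \cite{FLLM} from it, one takes $A$ and $\psi$ radial, expands the divergence, expresses the Laplacian of the distance through the volume density, and regroups the terms to recognize \eqref{ode}. The radial identity takes one more step. Related arguments by integration by parts appear in \cite{FS,KKPZ,SYZ}. We keep the expansion of the square and replace the remaining steps by one use of the product rule and the fundamental theorem of calculus. Theorem A is not used.

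\medskip
Let $(\M,g)$ be a complete Riemannian manifold of dimension $N$. Fix $O\in\M$ and put
\[
\rho=d(O,\cdot),\qquad B_R=\{\rho<R\},\qquad \Omega=\M\setminus(\{O\}\cup\Cut(O)).
\]
We need only the following standard facts; see \cite[Chapter III]{Cha} or \cite{GHL}. For $u$ in the unit sphere $\Sp$ of $T_O\M$, let $c(u)\in(0,\infty]$ be the cut time of the geodesic $t\mapsto\exp_O(tu)$, so that $\inf c=d(O,\Cut(O))$. The map $(t,u)\mapsto\exp_O(tu)$ is a diffeomorphism from $\{0<t<c(u)\}$ onto $\Omega$, and $\M\setminus\Omega$ has measure zero. In these coordinates $\rho=t$, the radial derivative is $\partial_\rho=\partial_t$, and
\begin{equation}\label{polar}
dV_g=t^{N-1}J(u,t)\,dt\,du .
\end{equation}
The density $J$ is smooth and positive on $\{0<t<c(u)\}$ and extends continuously to the finite endpoints. We write $J'=\partial_tJ$.

Throughout, $D$ denotes either $\nabla_g$ or $\partial_\rho$. By the Gauss lemma $\nabla_g\rho$ is the unit vector field $\partial_t$, so in both cases
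\begin{equation}\label{gauss}
|D\rho|=1,\qquad\langle Df,D\rho\rangle=\partial_\rho f\qquad\text{on }\Omega .
\end{equation}

We call $(V,W,\varphi)$ a \emph{Bessel triple} on an open set $I\subset(0,\infty)$ if $V>0$ and $W$ are continuous, $\varphi>0$ and $r^{N-1}V\varphi'$ are of class $C^1$, and \eqref{ode} holds on $I$. This includes the positive $C^1$ pairs of \cite{FLLM}. In integrals over $\M$, the functions $V,W,\varphi,\varphi'$ are evaluated at $\rho$. Test functions are real; for complex ones, add the identities for the real and imaginary parts. Finally, we set
\[
w(t)=t^{N-1}V(t)\frac{\varphi'(t)}{\varphi(t)},\qquad
\Theta_f(u,t)=w(t)\,f(\exp_O(tu))^2\,J(u,t).
\]

Our first statement is the main theorem of \cite{FLLM}, together with its boundary term.

\begin{theorem}\label{T1}
Let $0<R\le d(O,\Cut(O))$ and let $(V,W,\varphi)$ be a Bessel triple on $(0,R)$. For $D=\nabla_g$ and for $D=\partial_\rho$, every $f\in C_0^\infty(B_R\setminus\{O\})$ satisfies
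\begin{equation}\label{main}
\begin{split}
&\int_{B_R}V|Df|^2\,dV_g-\int_{B_R}Wf^2\,dV_g\\
&\qquad=\int_{B_R}V\varphi^2\Big|D\frac f\varphi\Big|^2dV_g-\int_{B_R}Vf^2\,\frac{\varphi'}{\varphi}\,\frac{J'}{J}\,dV_g .
\end{split}
\end{equation}
More generally, if $f\in C^1(B_R\setminus\{O\})$ and the four integrals converge absolutely, then \eqref{main} holds with
\begin{equation}\label{bd1}
\int_{\Sp}\big[\Theta_f(u,R^-)-\Theta_f(u,0^+)\big]\,du
\end{equation}
added to its right-hand side. The limits exist for almost every $u$.
\end{theorem}

The second statement is the global identity \cite[Theorem 1.2]{FLLM}, in which $\varphi$ may degenerate at $R$.

\begin{theorem}\label{T2}
Let $0<R\le d(O,\Cut(O))$ be finite and let $(V,W,\varphi)$ be a Bessel triple on $(0,R)\cup(R,\infty)$. For $f\in C_0^\infty(\Omega)$, define $h=f-f(\exp_O(Ru))$ on $\Omega$, and assume that
\begin{equation}\label{C}
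\lim_{t\to R}V(t)\frac{\varphi'(t)}{\varphi(t)}\big|f(\exp_O(tu))-f(\exp_O(Ru))\big|^2=0\quad\text{for all }u\in\Sp .
\end{equation}
Replace $f$ by $h$ and $B_R$ by $\M$ in \eqref{main}. If the four integrals converge absolutely, the resulting identity holds with
\begin{equation}\label{bd2}
\int_{\Sp}\big[\Theta_h(u,c(u)^-)-\Theta_h(u,0^+)\big]\,du
\end{equation}
added to its right-hand side.
\end{theorem}

In the arXiv version of \cite{FLLM}, to which our numbering refers, both theorems are stated for $f\in C_0^\infty(\Omega)$ and without boundary terms. Read literally, both statements are false (Example \ref{E1}): $f$ need not vanish on $\{\rho=R\}$, and $h$ need not vanish near $O$. The proof of Theorem 1.1 in \cite{FLLM} treats $f$ as supported in $B_R$, as does its application in \cite[Theorem 2.1]{FLLM}, and that case is exactly \eqref{main}. The theorems above also cover the other functions allowed in \cite{FLLM}, provided the integrals converge, and they show that the original formulas hold precisely when \eqref{bd1} and \eqref{bd2} vanish.

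The ingredients of our proof are known. The algebraic step is Picone's identity \cite{Pic,AH}. Integration along geodesics against $J$ was used for radial identities by Nguyen \cite{Ng}, with power and logarithmic weights, and in \cite{FLLM} for Bessel pairs. Huang and Ye \cite{HY} noted that the gradient and radial identities are equivalent for power weights on $\mathbb{R}^N$. Our contribution is to combine these ideas into the single pointwise formula \eqref{key}, from which all four identities and their boundary terms are read off.

\medskip
Section \ref{S2} recovers two applications from \cite{FLLM}, and Section \ref{S3} examines the boundary terms. The proofs of Theorems \ref{T1} and \ref{T2} are in Section \ref{S4}; they do not depend on Sections \ref{S2} and \ref{S3}.

\section{Hardy inequalities on Cartan--Hadamard manifolds}\label{S2}

Let $\M$ be a Cartan--Hadamard manifold with sectional curvature at most $-b\le0$. Then $\Cut(O)=\emptyset$, and the Bishop--G\"unther comparison theorem \cite{GHL} states that
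\[
\frac{J'}{J}\ge L_b(t):=(N-1)\Big(\sqrt b\coth(\sqrt b\,t)-\frac1t\Big)\ge0,
\]
where $L_0=0$. On the hyperbolic space $\mathbb{H}^N$ one has $J'/J=L_1$. Inserting the bound in \eqref{main} gives \cite[Theorem 2.1]{FLLM}.

\begin{corollary}
Let $(V,W,\varphi)$ be a Bessel triple on $(0,R)$ with $\varphi'\le0$. Then for $f\in C_0^\infty(B_R\setminus\{O\})$,
\[
\int_{B_R}\big(V|Df|^2-Wf^2\big)\,dV_g\ge\int_{B_R}V\Big(\varphi^2\Big|D\frac f\varphi\Big|^2+\frac{|\varphi'|}{\varphi}L_b(\rho)f^2\Big)dV_g .
\]
\end{corollary}

The next identity is \cite[Theorem 1.4]{FLLM}. It gives the remainder in the Hardy--Poincar\'e inequality of \cite{AK,BGG}. The choice of $\varphi$ is the one made in \cite{HY}.

\begin{corollary}
Let $N\ge3$ and $\varphi(r)=r^{1/2}(\sinh r)^{-(N-1)/2}$. For $f\in C_0^\infty(\mathbb{H}^N)$,
\begin{align*}
&\int_{\mathbb{H}^N}|Df|^2\,dV_g-\int_{\mathbb{H}^N}\Big[\frac{(N-1)^2}{4}+\frac1{4\rho^2}+\frac{(N-1)(N-3)}{4\sinh^2\rho}\Big]f^2\,dV_g\\
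&\qquad=\int_{\mathbb{H}^N}\varphi^2\Big|D\frac f\varphi\Big|^2dV_g .
\end{align*}
\end{corollary}

\begin{proof}
Put $m=(N-1)/2$ and $q=\varphi'/\varphi=\frac1{2r}-m\coth r$. Equation \eqref{ode} holds on $(0,\infty)$ with $V=1$ and $W=-q'-q^2-2mq/r$. Moreover,
\[
W-q\frac{J'}{J}=-q'-q\,(q+2m\coth r)=m^2+\frac1{4r^2}+\frac{m(m-1)}{\sinh^2r}.
\]
Near $O$ the integrands in \eqref{main} are $O(\rho^{-2})$ and $\Theta_f=O(t^{N-2})$. So the integrals converge, \eqref{bd1} is zero, and Theorem \ref{T1} applies with $R=\infty$.
\end{proof}

\section{Boundary terms in the Hardy identities}\label{S3}

We first show that neither boundary term can be left out.

\begin{example}\label{E1}
On $\mathbb{R}^N$, where $J=1$, take $R=1$ and
\[
V=r^{1-N},\qquad W=\frac{r^{1-N}}{4(1+r)^2},\qquad\varphi=\sqrt{1+r}.
\]
This is a Bessel triple on $(0,\infty)$ with smooth positive weights, and $w=\frac1{2(1+r)}$. Let $f\in C_0^\infty(\mathbb{R}^N\setminus\{0\})$ be radial and equal to $1$ on the unit sphere. Then $h=f-1$, condition \eqref{C} holds, and all the integrals converge. The term \eqref{bd1} equals $\frac14|\Sp|$, and \eqref{bd2} equals $-\frac12|\Sp|$.
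\end{example}

A boundary term can come only from an endpoint at which $w$ has a finite nonzero limit.

\begin{proposition}\label{P1}
Let $(V,W,\varphi)$ be a Bessel triple on $(a,b)\subset(0,c(u))$, and let $f$ be $C^1$ near the segment $\{\exp_O(tu):a<t<b\}$. Suppose that the four integrands in \eqref{main} are integrable on this segment against $t^{N-1}J\,dt$. If $\Theta_f(u,\cdot)$ has a nonzero limit at an endpoint, then $w$ has a finite nonzero limit there.
\end{proposition}

\begin{proof}
Let $q=\varphi'/\varphi$. By \eqref{ode}, $w'=-t^{N-1}(W+Vq^2)$. Since $qf\,D\rho=Df-\varphi D(f/\varphi)$, we have
\[
q^2f^2\le2|Df|^2+2\varphi^2|D(f/\varphi)|^2 .
\]
Hence $w'f^2J$ is integrable on $(a,b)$. Near the endpoint, $\Theta_f$ is bounded away from zero, so $(\log|w|)'=w'f^2J/\Theta_f$ is integrable there. Thus $\log|w|$ has a finite limit, and $w$ has constant sign near the endpoint.
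\end{proof}

By Fubini's theorem, the proposition applies on almost every ray in Theorems \ref{T1} and \ref{T2}. We draw the consequences for $f\in C_0^\infty(\Omega)$ with convergent integrals.

In Theorem \ref{T1} with $R<\infty$, let $\kappa=w(R^-)$ if this limit exists and is finite, and let $\kappa=0$ otherwise. Then \eqref{bd1} equals
\[
\kappa\int_{\Sp}f(\exp_O(Ru))^2J(u,R)\,du .
\]
So \eqref{main} holds without a boundary term if and only if $\kappa=0$ or $f$ vanishes on $\{\rho=R\}$.

In Theorem \ref{T2}, the term \eqref{bd2} is zero if $f$ vanishes on $\{\rho=R\}$, since then $h=f$. It is also zero if $\Cut(O)=\emptyset$ and $w(0^+)=w(\infty)=0$. The triple used in \cite[Corollary 2.3]{FLLM} is of this kind: it has $V=r^{2-N}$ and $\varphi=|\ln(r/R)|^{1/2}$, so that $w=1/(2\ln(r/R))$.

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}\label{S4}

A prime denotes the derivative in $t$ along the geodesic $t\mapsto\exp_O(tu)$.

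\begin{proof}[Proof of Theorem \ref{T1}]
Since $\varphi D(f/\varphi)=Df-(\varphi'/\varphi)f\,D\rho$, the relations \eqref{gauss} give
\begin{equation}\label{picone}
|Df|^2-\varphi^2\Big|D\frac f\varphi\Big|^2=2\frac{\varphi'}{\varphi}ff'-\Big(\frac{\varphi'}{\varphi}\Big)^2f^2=\varphi'\Big(\frac{f^2}{\varphi}\Big)'.
\end{equation}
Differentiate the product $\Theta_f=(t^{N-1}V\varphi')\cdot(f^2/\varphi)\cdot J$, using \eqref{ode} for the first factor and \eqref{picone} for the second:
\begin{equation}\label{key}
\Theta_f'=\bigg[-Wf^2+V\Big(|Df|^2-\varphi^2\Big|D\frac f\varphi\Big|^2\Big)+Vf^2\,\frac{\varphi'}{\varphi}\,\frac{J'}{J}\bigg]t^{N-1}J .
\end{equation}
Integrate over $(0,R)\times\Sp$. By \eqref{polar}, the right-hand side of \eqref{key} gives the difference of the two sides of \eqref{main}. If $f$ has compact support in $B_R\setminus\{O\}$, then $\int_0^R\Theta_f'\,dt=0$ for every $u$, and \eqref{main} is proved.

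In the general case, Fubini's theorem shows that $\Theta_f'$ is integrable on $(0,R)$ for almost every $u$. For such $u$ its integral is $\Theta_f(u,R^-)-\Theta_f(u,0^+)$, which gives \eqref{bd1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $h$ is smooth on $\Omega$. Formula \eqref{key} is pointwise, so it holds for $h$ on $\Omega\setminus\{\rho=R\}$, a set of full measure. Integrate it as before, over $(0,R)$ and $(R,c(u))$ and then over $\Sp$. Since $t^{N-1}J$ is bounded near $t=R$, condition \eqref{C} makes the terms at $R$ vanish, and \eqref{bd2} remains. If $c(u)=R$, the second interval is empty and $\Theta_h(u,c(u)^-)=0$, in agreement with \eqref{bd2}.
\end{proof}

\begin{remark}
In both theorems it suffices that the integrals converge for $D=\partial_\rho$. Indeed, the right-hand side of \eqref{picone} does not depend on $D$, so
\[
|\nabla_gf|^2-|\partial_\rho f|^2=\varphi^2\Big(\Big|\nabla_g\frac f\varphi\Big|^2-\Big|\partial_\rho\frac f\varphi\Big|^2\Big)\ge0 ,
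\]
and the same holds for $h$. Multiplying by $V$, integrating, and adding to the radial identity gives the gradient identity, whose two sides may now both be $+\infty$.
\end{remark}

\begin{remark}
Condition \eqref{C} can be dropped from Theorem \ref{T2}. It was used only to get $\Theta_h(u,R^\pm)=0$, which is needed for almost every $u$. These limits exist by Fubini's theorem. If one of them were nonzero, Proposition \ref{P1} would make $w$ bounded on that side of $R$. But $h\to0$ as $t\to R$, so the limit would be zero.
\end{remark}

\end{document}
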